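\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\DoF}{\mathsf{DoF}^{\mathrm{IC}}}
\newcommand{\xG}{\mathbf{G}}
\newcommand{\xH}{\mathbf{H}}
\newcommand{\xu}{\mathbf{u}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\xy}{\mathbf{y}}
\newcommand{\xz}{\mathbf{z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Layered Interference Networks with Delayed CSI:\\ A Short Proof of DoF Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the Abdoli--Avestimehr lower bound on the degrees of freedom (DoF) of the $K$-user $2K$-hop interference network with delayed channel state information (CSI). The data are split into batches. Each batch is made known to all relays of one layer, which then act as a single $K$-antenna transmitter. Using a different layer for each batch spreads the cost of this cooperation over the hops. The argument also gives a stronger result: the achieved DoF grows as $K/\ln K$, rather than $\ln K/\ln\ln K$, and asymptotically meets the broadcast channel upper bound.
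\end{abstract}

\section{Introduction}

How much interference a wireless network can tolerate depends on what its transmitters know about the channel. With current CSI, interference alignment gives the $K$-user interference channel $K/2$ DoF \cite{CJ}. Under fast fading, however, the channel has changed by the time it is reported. Maddah-Ali and Tse \cite{MAT} showed that such delayed CSI remains valuable to a transmitter with $K$ antennas. By retransmitting combinations of overheard signals, it can serve $K$ single-antenna receivers with $K/H_K$ DoF, where
\begin{align}
H_K\triangleq 1+\frac12+\cdots+\frac1K .
\end{align}
Wang, Xiao, Wang and Skoglund \cite{WXWS} observed that this scheme still works across layers of amplify-and-forward (AF) relays.

With distributed transmitters, no node can reconstruct an overheard signal, because each holds only part of the data. The early single-hop schemes \cite{MJS,AGK,KC} stay below $2$ DoF for all $K$. Abdoli and Avestimehr \cite{AA} obtained unbounded DoF in a network with $2K$ hops. They reduce the problem to two X networks, combine partial interference nulling with scheduling and symbol offloading, and evaluate the resulting hop durations by beta integrals. Later, Castanheira, Silva and Gameiro \cite{CSG} reported $\lfloor\sqrt K\rfloor/2$ DoF for a single hop, a rate that decode-and-forward carries over to any number of hops. We quote that result from the account in \cite{STL} and make no use of it.

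In this paper, we prove the main theorem of \cite{AA} by giving the relays the data they lack. If the nodes of one layer take turns transmitting what they hold, every node of the next layer hears all of it, and the problem becomes a broadcast problem. Taking turns costs one time slot per symbol, so a hop that did this for all the data would limit the network to one DoF. But each symbol needs this treatment only once, and in any one hop. With $N$ hops, we can therefore assign just a fraction $1/(N-1)$ of the data to each of the first $N-1$ hops.

The broadcast stage of our scheme is that of \cite{MAT}, run over AF relays as in \cite{WXWS}; we include its proof. Interleaving, and the principle of distributing an expensive operation over the hops, are taken from \cite{AA}. What is new, to our knowledge, is to let that operation be the complete sharing of a batch of data. The X networks, the interference nulling, the offloading and the beta integrals are then all unnecessary. The only outside result in the proof is the point-to-point channel coding theorem.

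Sections \ref{Sec:Setup} and \ref{Sec:Results} give the model and the results. Section \ref{Sec:Overview} outlines the scheme, Section \ref{Sec:Details} constructs it, and Section \ref{Sec:Analysis} completes the proof. Section \ref{Sec:Conclusion} concludes. The appendices contain two refinements that the proof does not need.

\section{System Setup}
\label{Sec:Setup}

We use the model of \cite{AA}. There are $N+1$ layers of $K$ single-antenna nodes. Layer $1$ consists of the sources $S_1,\dots,S_K$, layer $N+1$ consists of the destinations $D_1,\dots,D_K$, and the other nodes are full-duplex relays. Hop $n$ connects layer $n$ to layer $n+1$. Its input and output vectors in time slot $t$ satisfy
\begin{align}
\xy^{(n)}(t)=\xH^{(n)}(t)\,\xx^{(n)}(t)+\xz^{(n)}(t),\qquad 1\le n\le N.
\end{align}
The entries of the $K\times K$ channel matrices are i.i.d.\ over links, hops and time, with a continuous distribution on $\mathbb{C}$. We use only that this distribution has no atoms. The noise samples are i.i.d.\ $\mathcal{CN}(0,1)$ and independent of the channels. Every node has average power at most $P$.

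Source $S_i$ has an independent message for $D_i$. The signal sent by a node in slot $t$ may depend on its own message or its own receptions before slot $t$, and on all channel matrices before slot $t$. A destination decodes from its own receptions and all channel matrices. We write $\DoF(K,N)$ for the supremum of $\liminf_{P\to\infty}R(P)/\log P$ over sum rates $R(P)$ that are achievable with vanishing error probability.

\begin{definition}[Linear scheme]
\label{Def:Linear}
In a linear scheme, each source starts with finitely many complex symbols, and a finite list of \emph{steps} is executed in order. A step is one use of a prescribed hop. In it, each transmitting node sends a linear combination of its own symbols or earlier receptions, with coefficients that are measurable functions of the channel matrices of earlier steps.

A node \emph{knows} a quantity if, with the noise set to zero, it can almost surely (a.s.) obtain that quantity as such a combination. A symbol is \emph{delivered} if its destination knows it after the last step. The \emph{load} of a hop is the number of steps that use it.
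\end{definition}

\section{Main Results}
\label{Sec:Results}

The statement to be proved is the following.

\begin{theorem}[{\cite[Theorem 1]{AA}}]
\label{Th:AA}
For all integers $K\ge3$ and $2\le q\le K-1$,
\begin{align}
\DoF(K,2K)\ge\frac{1}{t_1(q,K)+t_2(q,K)},
\label{Eq:AA}
\end{align}
where
\begin{align}
t_1(q,K)&\triangleq\frac{1}{q-1}\left(\frac{\Gamma(q^{-1})(K-1)!}{\Gamma(K+q^{-1})}-\frac1K\right),\\
t_2(q,K)&\triangleq\frac{Kq+1}{q(q+1)K}+\frac{(2q-1)(K-1)}{2K[(K-1)q+1]}.
\end{align}
\end{theorem}

We deduce it from a stronger bound, valid for any number of hops.

\begin{theorem}
\label{Th:Main}
For all $K\ge2$ and $N\ge2$,
\begin{align}
\DoF(K,N)\ \ge\ \frac{K(N-1)}{K+(N-2)H_K}\ \ge\ \left(\frac{H_K}{K}+\frac1{N-1}\right)^{-1}.
\label{Eq:Main}
\end{align}
\end{theorem}

The two terms in the last expression are the cost of broadcasting and the shared cost of cooperation. They turn out to be at most $t_1$ and $t_2$, respectively. Batches of unequal size give the following refinement, proved in Appendix \ref{App:Weights}.

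\begin{corollary}
\label{Cor:Weights}
Let $K,N\ge2$ and $\rho\triangleq(K-H_K)/(K-1)$. Then
\begin{align}
\DoF(K,N)\ge\frac{K(1-\rho^{N-1})}{H_K-\rho^{N-1}},
\qquad\text{and in particular}\qquad
\DoF(K,2K)\ge\frac{K}{H_K}-\frac{e^2}{KH_K}.
\end{align}
\end{corollary}

\begin{remark}
\label{Rem:Upper}
Letting the last relay layer cooperate gives the known upper bound $K/H_K$, for example under Rayleigh fading; see \cite[Theorem 2]{MAT} and \cite{WXWS,AA}. Theorem \ref{Th:Main} thus identifies the scaling rate left open in \cite{AA} as $\DoF(K,2K)\sim K/\ln K$. By Corollary \ref{Cor:Weights}, even the additive gap tends to zero.
\end{remark}

\begin{remark}
With $N=\lceil\sqrt K\rceil+1$, Theorem \ref{Th:Main} gives $(1-o(1))\sqrt K$ DoF. Hence $o(K)$ hops suffice for scaling, contrary to \cite[Conjecture 1]{AA}. The result reported in \cite{CSG} has the same consequence.
\end{remark}

\section{Overview of the Transmission Strategy}
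\label{Sec:Overview}

A \emph{batch} consists of $K!$ symbols from each source. A batch of type $\ell$, where $1\le\ell\le N-1$, crosses the network in three stages. It is forwarded through hops $1,\dots,\ell-1$ at $K$ symbols per step. In hop $\ell$ it is \emph{gathered}: the nodes transmit one at a time, and every node of layer $\ell+1$ learns the whole batch. That layer then broadcasts the batch through the remaining hops.

Table \ref{Tbl:Loads} lists the resulting loads. We send one batch of each type, so that the large entry $K$ occurs at most once in each column.

\begin{table}[ht]
\caption{Load of each hop, in units of $K!$ steps}
\label{Tbl:Loads}
\centering
\begin{tabular}{ccccccc}
\toprule
Batch type & Hop $1$ & Hop $2$ & Hop $3$ & $\cdots$ & Hop $N-1$ & Hop $N$\\
\midrule
$1$ & $K$ & $H_K$ & $H_K$ & $\cdots$ & $H_K$ & $H_K$\\
$2$ & $1$ & $K$ & $H_K$ & $\cdots$ & $H_K$ & $H_K$\\
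$3$ & $1$ & $1$ & $K$ & $\cdots$ & $H_K$ & $H_K$\\
$\vdots$ & $\vdots$ & $\vdots$ & $\vdots$ & $\ddots$ & $\vdots$ & $\vdots$\\
$N-1$ & $1$ & $1$ & $1$ & $\cdots$ & $K$ & $H_K$\\
\bottomrule
\end{tabular}
\end{table}

For example, take $K=3$ and $N=6$. A batch has $18$ symbols. It uses each hop before the gathering $6$ times, the gathering hop $18$ times, and each later hop $11$ times. The five batches carry $90$ symbols and put loads $42,47,52,57,62,55$ on the six hops. This yields $90/62\approx1.452$ DoF.

\section{Analytical Details of the Proposed Strategy}
\label{Sec:Details}

This section is noiseless, as in Definition \ref{Def:Linear}. Noise and power are treated in Lemma \ref{Lem:Conversion}.

\subsection{Amplify-and-Forward}

Suppose that node $j$ of layer $a$ knows $x_j$, for $1\le j\le K$. A \emph{pass} of $\xx$ through hops $a,\dots,b$ consists of one step on each of these hops. Layer $a$ sends $\xx$, and each later node repeats what it has just received. Node $i$ of layer $b+1$ receives the $i$th entry of $\xG\xx$, where $\xG=\xH^{(b)}\cdots\xH^{(a)}$ is the product of the channel matrices of these steps. All nodes can use $\xG$ once the pass is over.

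\emph{Every square submatrix of $\xG$ is a.s.\ invertible.} Indeed, its determinant is a polynomial in the channel coefficients. This polynomial is nonzero, as one sees by setting all factors but one equal to the identity. By induction on the number of variables, a nonzero polynomial in independent atomless variables vanishes with probability zero.

\subsection{Gathering}

\begin{lemma}
\label{Lem:Gather}
Let $1\le\ell\le N-1$. A batch can be made known to every node of layer $\ell+1$ using $K!$ steps on each of hops $1,\dots,\ell-1$ and $K\cdot K!$ steps on hop $\ell$.
\end{lemma}

\begin{IEEEproof}
Let $\xu$ contain one symbol from each source. After a pass through hops $1,\dots,\ell-1$, the nodes of layer $\ell$ hold the entries of $\xG\xu$. (If $\ell=1$, there is no pass and $\xG$ is the identity.) They transmit these entries one at a time, in $K$ steps. The channel coefficients are a.s.\ nonzero, so every node of layer $\ell+1$ knows all of $\xG\xu$, and hence $\xu$. Do this $K!$ times.
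\end{IEEEproof}

\subsection{Broadcasting}

The next lemma is the scheme of \cite{MAT}, used over AF hops as in \cite{WXWS}.

\begin{lemma}
\label{Lem:Broadcast}
Let $1\le\ell\le N-1$. A batch known to every node of layer $\ell+1$ can be delivered using $K!\,H_K$ passes through hops $\ell+1,\dots,N$.
\end{lemma}

\begin{IEEEproof}
Put $r_m\triangleq(m-1)!\,(K-m)!$. We prove the following claim by downward induction on $m$. The case $m=1$ is the lemma, since $Kr_1=K!$.

\begin{quote}
Suppose that for each $m$-subset $\cI$ of $\{1,\dots,K\}$ there is a list of $(K-m+1)r_m$ quantities known to every node of layer $\ell+1$. Then $\sum_{k=m}^K K!/k$ passes suffice to make each list known to all $D_i$ with $i\in\cI$.
\end{quote}

Split each list into $r_m$ groups of $K-m+1$ quantities. Send each group in one pass from the first $K-m+1$ nodes of the layer, with the other nodes silent. This takes $\binom Km r_m=K!/m$ passes.

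For $i\in\cI$, destination $D_i$ can solve for a group of $\cI$ from its own reception and those of the $K-m$ destinations outside $\cI$, because the corresponding square submatrix of $\xG$ is invertible. If $m=K$, there are no such destinations and we are done.

Let $m<K$. For each $(m+1)$-subset $\cJ$ and each $j\in\cJ$, let $\xy_{\cJ,j}\in\mathbb{C}^{r_m}$ be what $D_j$ received in the passes for $\cJ\setminus\{j\}$. By the previous paragraph, it suffices that every destination in $\cJ$ learn all $m+1$ vectors $\xy_{\cJ,j}$. Each already has one of them, so it suffices that they learn the $m$ differences
\begin{align}
\xy_{\cJ,j}-\xy_{\cJ,\min\cJ},\qquad j\in\cJ\setminus\{\min\cJ\}.
\end{align}
Every node of layer $\ell+1$ knows these differences, since it knows the transmitted groups and the past channels. They form a list of $mr_m=(K-m)r_{m+1}$ quantities for $\cJ$. The claim for $m+1$ now completes the induction.
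\end{IEEEproof}

\section{Achievable DoF Analysis}
\label{Sec:Analysis}

We first verify the standard fact that counting symbols and loads is enough.

\begin{lemma}
\label{Lem:Conversion}
If a linear scheme delivers $M$ symbols and every hop has load at most $T$, then $\DoF(K,N)\ge M/T$.
\end{lemma}

\begin{IEEEproof}
\emph{Power.} Let $P\ge1$ and restrict the symbols to the disc $|u|^2\le P$. Run the scheme in the noisy network with one change. Before each step, expand the signals to be sent as linear forms in the symbols and the earlier noise samples. Let $\gamma$ be one plus the sum of the absolute values of all their coefficients. The transmitters divide by $\gamma$ and the receivers multiply by $\gamma$. This is allowed because $\gamma$ depends only on earlier channels, and its only effect is to multiply the noise of the step by $\gamma$. Given the channels, every symbol and noise sample has second moment at most $P$. By the triangle inequality in $L^2$, so does every transmitted signal.

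\emph{Noise.} Let $\mathcal H$ denote all the channel matrices in one run of the scheme. By linearity, the destination of a symbol $u$ obtains $\hat u=u+\zeta$, where $\zeta$ is a linear form in the noise alone. Given $\mathcal H$, it is Gaussian with a finite variance $\sigma^2(\mathcal H)$ that does not depend on $P$. Independent runs therefore turn each of the $M$ symbol positions into an interference-free memoryless channel $u\mapsto(\hat u,\mathcal H)$.

Take $u$ uniform on the disc. Its differential entropy is $\log(\pi P)$, while that of $\zeta$ is at most $\log(\pi ec)$ whenever $\sigma^2(\mathcal H)\le c$. Hence, for every $c>0$,
\begin{align}
I(u;\hat u,\mathcal H)=I(u;\hat u\mid\mathcal H)\ge\Pr\{\sigma^2(\mathcal H)\le c\}\,\log\frac{P}{ec}.
\end{align}
By the channel coding theorem \cite[Ch.~7]{Gal}, every rate below this mutual information is achievable with codewords in the disc. Code each position separately, and let $P\to\infty$ and then $c\to\infty$. This gives $M$ DoF per run.

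\emph{Interleaving.} Let the scheme have $s$ steps. Divide time into frames of $T$ slots, and execute step $j$ of run $b$ in frame $b+j-1$. A frame contains each step index at most once, so each hop has at most $T$ steps to perform in it and can give them distinct slots. Earlier steps of a run lie in earlier frames, so the required receptions and CSI are available. Distinct steps use distinct pairs of a hop and a slot, so their channels and noises are independent. Thus $B$ independent runs take $(B+s-1)T$ slots, and $B\to\infty$ gives $M/T$ DoF.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{Th:Main}]
Send one batch of each type $\ell=1,\dots,N-1$, using Lemma \ref{Lem:Gather} followed by Lemma \ref{Lem:Broadcast}. This delivers $M=(N-1)K\cdot K!$ symbols with the loads of Table \ref{Tbl:Loads}. Each hop gathers at most one batch, and $1\le H_K\le K$. Every load is therefore at most $T=K!\,\bigl(K+(N-2)H_K\bigr)$. Lemma \ref{Lem:Conversion} gives \eqref{Eq:Main}, since
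\begin{align*}
\frac TM=\frac{N-2}{N-1}\cdot\frac{H_K}{K}+\frac1{N-1}\le\frac{H_K}{K}+\frac1{N-1}.
\end{align*}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{Th:AA}]
Put $\alpha=1/q$. Using $\Gamma(K+\alpha)=\alpha\,\Gamma(\alpha)\prod_{j=1}^{K-1}(j+\alpha)$ and $\prod_j(1+x_j)\ge1+\sum_jx_j$ for $x_j\ge0$, we have
\begin{align}
\frac{\Gamma(\alpha)\,K!}{\Gamma(K+\alpha)}
=q\prod_{j=1}^{K-1}\left(1+\frac{1-\alpha}{j+\alpha}\right)
\ge q+(q-1)\sum_{j=1}^{K-1}\frac1{j+1}
=1+(q-1)H_K.
\label{Eq:Product}
\end{align}
This says that $t_1(q,K)\ge H_K/K$. The first term of $t_2(q,K)$ exceeds $1/(q+1)$ and the second is positive. Hence $t_2(q,K)>1/(N-1)$ for every $N\ge q+2$, and Theorem \ref{Th:Main} gives
\begin{align*}
\DoF(K,N)>\frac1{t_1(q,K)+t_2(q,K)}\qquad\text{for all }N\ge q+2.
\end{align*}
Since $2K\ge q+2$, this includes \eqref{Eq:AA}.
\end{IEEEproof}

\begin{remark}
\label{Rem:Max}
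On the basis of numerical calculations, \cite{AA} also states the larger value $1/\max\{t_1,t_2\}$ for its scheme. Appendix \ref{App:Max} shows that Theorem \ref{Th:Main} exceeds this value as well, for all $K$ and $q$. Table \ref{Tbl:DoF} compares the bounds.
\end{remark}

\begin{table}[ht]
\caption{DoF bounds for the $K$-user $2K$-hop network with delayed CSI}
\label{Tbl:DoF}
\centering
\begin{tabular}{lcccc}
\toprule
$K$ & $3$ & $5$ & $10$ & $20$\\
\midrule
Values tabulated in \cite{AA} & $1.364$ & $1.632$ & $2.139$ & $2.644$\\
Theorem \ref{Th:Main} & $1.452$ & $1.934$ & $3.029$ & $4.977$\\
Corollary \ref{Cor:Weights} & $1.584$ & $2.151$ & $3.391$ & $5.546$\\
Upper bound $K/H_K$ & $1.636$ & $2.190$ & $3.414$ & $5.559$\\
\bottomrule
\end{tabular}
\end{table}

\section{Concluding Remarks}
\label{Sec:Conclusion}

DoF scaling in layered networks with delayed CSI follows from the broadcast scheme of \cite{MAT} and one observation: relay cooperation can be bought in any hop, so its price can be divided among the hops. With $2K$ hops, distributed sources asymptotically do as well as a single $K$-antenna source.

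The method needs depth. For $N=2$ it gives only one DoF, so it does not recover the separate $16/11$ bound of \cite{AA} for three users and two hops. It also leaves open how few hops suffice to approach $K/H_K$.

\appendices

\section{Proof of Corollary \ref{Cor:Weights}}
\label{App:Weights}

The number $\rho$ is rational and lies in $(0,1)$. Choose positive integers $w_\ell$ proportional to $\rho^{\ell-1}$ for $1\le\ell\le N-1$, and put $w_N=0$ and $W=\sum_\ell w_\ell$. Send $w_\ell$ batches of type $\ell$. In units of $K!$, the scheme delivers $KW$ symbols, and hop $n$ has load
\begin{align*}
L_n=H_K\sum_{\ell<n}w_\ell+Kw_n+\sum_{\ell>n}w_\ell .
\end{align*}
Since $L_{n+1}-L_n=(K-1)w_{n+1}-(K-H_K)w_n\le0$, the largest load is
\begin{align*}
L_1=W+(K-1)w_1=W\left(1+\frac{(K-1)(1-\rho)}{1-\rho^{N-1}}\right)=W\,\frac{H_K-\rho^{N-1}}{1-\rho^{N-1}}.
\end{align*}
Lemma \ref{Lem:Conversion} gives the first bound, which is at least $(K/H_K)(1-\rho^{N-1})$. The second follows from
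\begin{align*}
\rho^{2K-1}\le\left(1-\frac{H_K-1}{K-1}\right)^{2(K-1)}\le e^{-2(H_K-1)}\le\frac{e^2}{K^2}.
\end{align*}

\section{Proof of the Claim in Remark \ref{Rem:Max}}
\label{App:Max}

For $N=2K$, the reciprocal of the first bound in \eqref{Eq:Main} is $(H_K+\varepsilon_K)/K$, where $\varepsilon_K=(K-H_K)/(2K-1)<1/2$. It suffices to show that $Kt_1-H_K>\varepsilon_K$. Expanding the product in \eqref{Eq:Product} gives
\begin{align*}
Kt_1=1+\sum_{\emptyset\ne A\subseteq\{1,\dots,K-1\}}(1-\alpha)^{|A|-1}\prod_{j\in A}\frac1{j+\alpha}.
\end{align*}
Each summand decreases in $\alpha$, so we may take $\alpha=1/2$. Replacing $K$ by $K+1$ increases the sum by at least $1/(K+\alpha)>1/(K+1)$, so $Kt_1-H_K$ increases with $K$. For $K=3$ it equals $11/30>7/30=\varepsilon_3$. For $K=4$ it equals $241/420>1/2$, which covers all $K\ge4$.

\begin{thebibliography}{10}

\bibitem{CJ}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, pp.~3425--3441, 2008.

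\bibitem{MAT}
M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, pp.~4418--4431, 2012; arXiv:1010.1499.

\bibitem{WXWS}
Z.~Wang, M.~Xiao, C.~Wang, and M.~Skoglund, ``Degrees of freedom of multi-hop MIMO broadcast networks with delayed CSIT,'' arXiv:1210.3563, 2012.

\bibitem{MJS}
H.~Maleki, S.~A. Jafar, and S.~Shamai, ``Retrospective interference alignment,'' arXiv:1009.3593, 2010.

\bibitem{AGK}
M.~J. Abdoli, A.~Ghasemi, and A.~K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' arXiv:1109.4314, 2011.

\bibitem{KC}
M.~G. Kang and W.~Choi, ``Ergodic interference alignment with delayed feedback,'' arXiv:1303.3100, 2013.

\bibitem{AA}
M.~J. Abdoli and A.~S. Avestimehr, ``Layered interference networks with delayed CSI: DoF scaling with distributed transmitters,'' arXiv:1302.4788, 2013.

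\bibitem{CSG}
D.~Castanheira, A.~Silva, and A.~Gameiro, ``Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~3, 2017.

\bibitem{STL}
M.~Seif, R.~Tandon, and M.~Li, ``Secure retrospective interference alignment,'' arXiv:1801.03494, 2018.

\bibitem{Gal}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.

\end{thebibliography}
\end{document}
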